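\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\tM}{\tilde{\mathcal{M}}}
\newcommand{\Leg}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Aubry sets and closed transversals]{Aubry sets and closed transversals\\
in two degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an autonomous Tonelli Lagrangian on a closed surface, and let $h$ be a
nonsingular homology class with rational direction. Massart proved that the Aubry set of the
Legendre transform of $h$ is made of periodic orbits and equals the Mather set. We give a
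short proof, by perturbing a subsolution of the Hamilton-Jacobi equation with the one-form
dual to a closed transversal.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Each cohomology class determines two compact invariant sets of a Tonelli Lagrangian system,
the Mather set \cite{Mather91} and the Aubry set \cite{Mather93,Fathi}. The second contains
the first, and may be much larger. Extending a result of Mather on twist maps, Massart
\cite{AvsM} proved that on a closed surface the two sets agree in the interior of every
nonsingular rational flat of the $\alpha$-function.

His proof, the only one we know in this generality, has three parts:
\begin{itemize}
\item a study of the Aubry set near a periodic orbit, through limits of minimizing measures,
Ma\~n\'e sets and chain recurrence
\item a study of the faces and radial flats of the $\beta$-function, which shows that the
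Mather set of the flat is made of periodic orbits
\item a transfer of these objects to the orientation cover.
\end{itemize}
The second part rests on Proposition 2.1 of \cite{CMP}, about the supports of minimizing
measures with rational homology.

The present proof uses none of these results. Its idea is as follows. A non-periodic orbit
of the Aubry set is crossed by a closed transversal. When the homology class $h$ has rational
direction, the flux of an $h$-minimizing measure through closed curves takes discrete values,
so we can arrange that the flux through our transversal is zero. Subtracting from a
subsolution a small multiple of the one-form dual to the transversal then keeps us in the
same flat, and makes the subsolution strict at a point of the orbit. This cannot happen if we
started from the interior of the flat.

The ingredients have precedents. Closed transversals through non-closed leaves are classical
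in foliation theory \cite{Haefliger}. Playing a small flux against a rational homology class
is the argument, attributed to Haefliger, behind Proposition 2.1 of \cite{CMP}. Theorem 1 of
\cite{ijm} shows that a closed one-form supported away from the Aubry set gives a direction
in a flat of $\alpha$. Our Lemma \ref{variational} relies on a one-sided variant of this, for
forms whose support may meet the Aubry set, and it ends with the convexity argument of
\cite{ijm}, Proposition 6. The forms we use are akin to the Lyapunov one-forms of \cite{FKLZ},
and the link between Lyapunov functions and subsolutions is familiar for Ma\~n\'e's
Lagrangians (see \cite{FFR}). Subsolutions are used in \cite{BL} to study flats of $\alpha$
on the two-torus.

\subsection{Definitions and precise statements}
Throughout,
\begin{itemize}
\item $M$ is a closed connected manifold, with an auxiliary Riemannian metric
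\item $L\co TM\to\R$ is an autonomous Tonelli Lagrangian: it is $C^2$, and in each fiber it is
superlinear with positive definite Hessian
\item $\phi_t$ is its Euler-Lagrange flow, and $p\co TM\to M$ is the projection
\item $H(x,\xi):=\max_v\left(\xi(v)-L(x,v)\right)$ is its Hamiltonian, which is $C^2$ and
convex in $\xi$.
\end{itemize}

A compactly supported $\phi_t$-invariant probability measure $\mu$ has a homology class
$[\mu]\in H_1(M,\R)$, given by $\langle[\omega],[\mu]\rangle=\int\omega\,d\mu$ for closed
one-forms $\omega$. Mather's functions \cite{Mather91} are
\[
\beta(h):=\min_{[\mu]=h}\int L\,d\mu,\qquad
\alpha(c):=-\min_{\mu}\left(\int L\,d\mu-\langle c,[\mu]\rangle\right).
\]
The measures that attain these minima are called $h$-minimizing and $c$-minimizing. We have
$\alpha(c)+\beta(h)\geq\langle c,h\rangle$ for all $c$ and $h$. The Legendre transform of $h$
is the non-empty convex set
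\[
\Leg(h):=\{c\in H^1(M,\R)\co\alpha(c)+\beta(h)=\langle c,h\rangle\}.
\]
If $c\in\Leg(h)$, then any $h$-minimizing measure is $c$-minimizing.

The Mather set $\tM(c)$ is the closure of the union of the supports of the $c$-minimizing
measures. The Aubry set $\tA(c)\subset TM$ is a compact invariant set which contains $\tM(c)$
(see \cite{Fathi}), and we write $\A(c):=p(\tA(c))$.

We work with the description of the Aubry set by subsolutions. Let us call
\emph{$c$-subsolution} a one-form $\theta=\omega+du$, with $\omega$ a smooth closed form of
class $c$ and $u$ a $C^1$ function, such that $H(x,\theta_x)\leq\alpha(c)$ for all $x\in M$.
The only further fact we import is the following standard result of weak KAM theory, valid in
any dimension. It is contained in Theorem B of \cite{Bernard}, which refines \cite{FS},
applied to the Hamiltonian $H(x,\omega_x+\xi)$.

\begin{proposition}\label{subsol}
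Let $c$ be a cohomology class.
\begin{itemize}
\item[(a)] There exists a $c$-subsolution which is Lipschitz as a one-form.
\item[(b)] For any $c$-subsolution $\theta$ and any $(x,v)\in\tA(c)$, we have
\[
H(x,\theta_x)=\alpha(c)\quad\text{and}\quad v=\partial_\xi H(x,\theta_x).
\]
\end{itemize}
\end{proposition}

The sets $\tM(c)$ and $\tA(c)$ are the same for all $c$ in the relative interior of $\Leg(h)$
(\cite{Mather91} and \cite{ijm}, Proposition 6), which justifies the notation $\tM(\Leg(h))$
and $\tA(\Leg(h))$. As in \cite{AvsM}, the class $h$ is called
\begin{itemize}
\item \emph{1-irrational} if it is a real multiple of an integer class (this includes $h=0$)
\item \emph{nonsingular} if $\tM(\Leg(h))$ contains no fixed point of $\phi_t$.
\end{itemize}
Here is the main theorem of \cite{AvsM}.

\begin{theorem}[Massart]\label{main}
Let
\begin{itemize}
\item $M$ be a closed surface, orientable or not
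\item $L$ be an autonomous Tonelli Lagrangian on $M$
\item $h\in H_1(M,\R)$ be 1-irrational and nonsingular.
\end{itemize}
Then every orbit in $\tA(\Leg(h))$ is periodic, and $\tA(\Leg(h))=\tM(\Leg(h))$.
\end{theorem}

Our argument gives a little more, since it also applies to singular classes. By a limit point
of an orbit we mean a limit along a sequence of times tending to $+\infty$ or to $-\infty$.

\begin{theorem}\label{general}
Let $M$ and $L$ be as in Theorem \ref{main}, and let $h$ be any 1-irrational class. If an
orbit in $\tA(\Leg(h))$ is not periodic, then all its limit points are fixed points of
$\phi_t$.
\end{theorem}

Section 2 contains a lemma about vector fields on surfaces, in which the Lagrangian plays no
part. Section 3 contains a lemma about subsolutions, in which the dimension plays no part, and
combines the two. Section 4 illustrates the proof and the statements.

\section{Closed transversals with zero flux}

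\begin{lemma}\label{transversal}
Let
\begin{itemize}
\item $X$ be a Lipschitz vector field on a closed surface $M$, with flow $\psi_t$
\item $\mu$ be a $\psi_t$-invariant probability measure on $M$
\item $r>0$ be such that $\int\eta(X)\,d\mu\in r\Z$ for every smooth closed one-form $\eta$
with integer periods
\item $\gamma\co\R\to M$ be an injective orbit of $X$, with a limit point $z$ such that
$X(z)\neq0$.
\end{itemize}
Then there exist a smooth closed one-form $\eta$ and a constant $a>0$ such that
\begin{itemize}
\item[(i)] $\eta(X)\geq a|\eta|$ at every point of $M$
\item[(ii)] $\eta$ is non-zero at some point of $\gamma$
\item[(iii)] $\int\eta(X)\,d\mu=0$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Case 1: $M$ is orientable.}

\emph{Step 1: closing up the orbit.}
Take a short smooth arc $\tau\co[-1,1]\to M$, transverse to $X$, with $\tau(0)=z$. Take
$\kappa>0$ such that no orbit meets $\tau$ twice in a closed time interval of length $\kappa$.
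Any orbit that passes near $z$ crosses $\tau$ near $z$. Since $\gamma$ is injective, it
therefore meets $\tau$ at infinitely many distinct points converging to $z$. Reversing $\tau$
if necessary, we may assume that $\gamma$ meets $\tau(]0,\rho[)$ infinitely often for every
$\rho\in\left]0,1\right[$.

By the choice of $\kappa$, the sets
\[
B_\rho:=\{\psi_{-t}(\tau(s))\co 0\leq t\leq\kappa,\ 0<s<\rho\}
\]
decrease to the empty set as $\rho\to0$. Fix $\rho$ such that
\begin{equation}\label{small}
\mu(B_\rho)<\kappa r.
\end{equation}
Let $t_1<t_2$ be two consecutive times at which $\gamma$ meets $\tau(]0,\rho[)$, and let $I$
be the subarc of $\tau$ running from $\gamma(t_2)$ to $\gamma(t_1)$. Then $\gamma([t_1,t_2])$
followed by $I$ is a simple closed curve $\delta_0$, on which $X$ does not vanish. Since $M$
is orientable, $\delta_0$ is the core of an open annulus $A$, on whose closure $X$ does not
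vanish.

\emph{Step 2: making the curve transverse.}
Given an orientation of $M$, call $w\in T_xM$ \emph{positive} if $(X(x),w)$ is a positively
oriented basis. The positive vectors form an open subset of $TM$ with convex fibers. We choose
the orientation for which the velocity of $I$ is positive.

By rotating $X$ through a small positive angle and then smoothing, we find smooth vector
fields $Y$, positive on $A$, and as uniformly close to $X$ as we wish. Fix $y=\gamma(t_0)$
with $t_1<t_0<t_2$. Since $X$ is Lipschitz, Gronwall's lemma shows that as $Y\to X$, the
orbit of $Y$ through $y$ converges to $\gamma$ in the $C^1$ topology on compact time
intervals. So for $Y$ close to $X$, this orbit contains an arc through $y$ which is
$C^1$-close to $\gamma([t_1,t_2])$ and has both ends on $\tau$. We join these ends by a subarc
of $\tau$, which is close to $I$ and runs in the same direction.

The result is a simple closed curve in $A$, homotopic in $A$ to $\delta_0$. All its velocity
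vectors are positive, including the one-sided ones at its two corners. By openness and
convexity we can round off the corners while keeping the velocity positive. We obtain a smooth
simple closed curve $\delta\subset A$ which passes through $y$, is transverse to $X$, and
separates the two ends of $A$.

\emph{Step 3: the one-form.}
Take a closed tubular neighborhood of $\delta$ in $A$, with a transverse coordinate
$\sigma\in[-1,1]$ vanishing on $\delta$. If it is thin enough, and the sign of $\sigma$ is
suitably chosen, there is $a>0$ such that $d\sigma(X)\geq a|d\sigma|$ on it. Let $b$ be a
smooth non-decreasing function on $[-1,1]$, equal to $0$ near $-1$ and to $1$ near $1$, with
$b'(0)>0$. Extend $b\circ\sigma$ by the constants $0$ and $1$ to a smooth function $g$ on $A$.
Thus $g=0$ near one end of $A$, and $g=1$ near the other.

Set $\eta:=dg$ on $A$, and $\eta:=0$ elsewhere. Then (i) holds, and (ii) holds at $y$.
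Moreover $\eta$ has integer periods, because $g$ modulo $1$ extends by zero to a smooth map
$M\to\R/\Z$ whose differential is $\eta$.

\emph{Step 4: the flux vanishes.}
Let $\chi$ be the indicator function of the component of $A\setminus\delta_0$ which contains
the end where $g=1$. The function $f:=g-\chi$ is bounded and has compact support in $A$, and
we extend it to $M$ by zero. Away from $\delta_0$ it is smooth, with $df=\eta$.

Take $x\notin\gamma(\R)$. The orbit of $x$ is disjoint from $\gamma$, so the arc $\psi_t(x)$,
$0\leq t\leq\kappa$, can meet $\delta_0$ only in $I$. This happens at most once, and only if
$x\in B_\rho$. When it happens, $f$ jumps by at most $1$. Hence
\[
\left|\int_0^\kappa\eta(X)(\psi_t(x))\,dt-f(\psi_\kappa(x))+f(x)\right|
\leq\mathbf{1}_{B_\rho}(x).
\]
This holds for $\mu$-almost every $x$. Indeed the sets $\gamma([n,n+1[)$, $n\in\Z$, are
disjoint and have equal measures, so $\mu(\gamma(\R))=0$. Integrating, and using the
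invariance of $\mu$ and (\ref{small}), we get
\[
\kappa\left|\int\eta(X)\,d\mu\right|\leq\mu(B_\rho)<\kappa r.
\]
Since $\int\eta(X)\,d\mu\in r\Z$, this proves (iii).

\medskip
\textbf{Case 2: $M$ is not orientable.}

Let $M_o\to M$ be the orientation cover. Let $X_o$ and $\gamma_o$ be lifts of $X$ and
$\gamma$, and let $\mu_o$ be the lift of $\mu$ which gives equal weight to the two sheets.
The orbit $\gamma_o$ is injective and has a limit point above $z$.

If $\eta_o$ is a smooth closed one-form on $M_o$, summing it over the two sheets gives a
smooth closed one-form $\eta$ on $M$, with
\[
\int\eta(X)\,d\mu=2\int\eta_o(X_o)\,d\mu_o.
\]
The integral of $\eta$ over a loop is that of $\eta_o$ over the preimage of the loop, so
$\eta$ has integer periods if $\eta_o$ does. Therefore Case 1 applies on $M_o$, with $r/2$ in
place of $r$. Let $\eta_o$ be the form it provides, and let $\eta$ be its sum over the sheets.
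Then $\eta$ satisfies (i) by the triangle inequality, and (iii) by the formula above. It
satisfies (ii) because $\eta_o(X_o)$ is non-negative everywhere and positive at some point of
$\gamma_o$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Perturbing a subsolution}

\begin{lemma}\label{variational}
Let
\begin{itemize}
\item $h$ be a homology class, and $c$ be in the relative interior of $\Leg(h)$
\item $\theta$ be a $c$-subsolution, and $X(x):=\partial_\xi H(x,\theta_x)$
\item $\eta$ be a smooth closed one-form such that $\langle[\eta],h\rangle=0$, and
$\eta(X)\geq a|\eta|$ on $M$ for some $a>0$.
\end{itemize}
Then $\eta$ vanishes at every point of $\A(c)$.
\end{lemma}

\begin{proof}
By Taylor's formula and the compactness of $M$, there is a constant $C$ such that for
$0\leq\epsilon\leq1$,
\[
H(x,\theta-\epsilon\eta)\leq H(x,\theta)-\epsilon\,\eta(X)+C\epsilon^2|\eta|^2.
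\]
So for all small $\epsilon>0$ we have, everywhere on $M$,
\begin{equation}\label{strict}
H(x,\theta-\epsilon\eta)\leq\alpha(c)-\tfrac12a\epsilon|\eta|.
\end{equation}
In particular $L-(\theta-\epsilon\eta)\geq-\alpha(c)$ on $TM$. Integrating against invariant
measures gives $\alpha(c-\epsilon[\eta])\leq\alpha(c)$, whence
\[
\alpha(c-\epsilon[\eta])+\beta(h)\leq\alpha(c)+\beta(h)
=\langle c,h\rangle=\langle c-\epsilon[\eta],h\rangle.
\]
This means that $c-\epsilon[\eta]\in\Leg(h)$.

Since $c$ is in the relative interior of $\Leg(h)$, we also have
$c_+:=c+\epsilon[\eta]\in\Leg(h)$ when $\epsilon$ is small enough. Then
$\alpha(c_+)=\langle c_+,h\rangle-\beta(h)=\alpha(c)$. Let $\theta_+$ be a $c_+$-subsolution.
The form $\theta':=\frac12(\theta-\epsilon\eta)+\frac12\theta_+$ has class $c$, and by
(\ref{strict}) and the convexity of $H$,
\[
H(x,\theta')\leq\alpha(c)-\tfrac14a\epsilon|\eta|.
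\]
So $\theta'$ is a $c$-subsolution. By Proposition \ref{subsol}(b), the left-hand side equals
$\alpha(c)$ on $\A(c)$, and therefore $\eta$ vanishes there.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
Take
\begin{itemize}
\item $c$ in the relative interior of $\Leg(h)$
\item a Lipschitz $c$-subsolution $\theta$, given by Proposition \ref{subsol}(a)
\item an $h$-minimizing measure $\tilde\mu$
\item $r>0$ such that $h$ is $r$ times an integer class (any $r>0$ will do if $h=0$).
\end{itemize}
The vector field $X(x):=\partial_\xi H(x,\theta_x)$ is Lipschitz, and by Proposition
\ref{subsol}(b) its graph contains $\tA(c)$. So $p$ conjugates the flow $\phi_t$ on $\tA(c)$
to the flow of $X$ on $\A(c)$.

The measure $\tilde\mu$ is $c$-minimizing, hence supported in $\tA(c)$. Thus
$\mu:=p_*\tilde\mu$ is invariant under the flow of $X$, and for any smooth closed one-form
$\eta$,
\[
\int\eta(X)\,d\mu=\langle[\eta],h\rangle.
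\]
This number lies in $r\Z$ when $\eta$ has integer periods.

Suppose that some non-periodic orbit in $\tA(c)$ has a limit point which is not fixed. Its
projection $\gamma\subset\A(c)$ is then an injective orbit of $X$, with a limit point at which
$X\neq0$. Let $\eta$ be the form given by Lemma \ref{transversal}. By (i) and (iii), Lemma
\ref{variational} applies, so $\eta$ vanishes on $\A(c)$. This contradicts (ii).
\qed

\subsection{Proof of Theorem \ref{main}}
Keep $c$ and $\theta$ as above. By Proposition \ref{subsol}(b), at any $(x,v)\in\tA(c)$ we have
\[
L(x,v)-\theta_x(v)=-H(x,\theta_x)=-\alpha(c).
\]
So every invariant probability measure on $\tA(c)$ is $c$-minimizing. In particular the fixed
points and the periodic orbits of $\tA(c)$ lie in $\tM(c)$.

Since $h$ is nonsingular, it follows that $\tA(c)$ contains no fixed point. By compactness,
each orbit in $\tA(c)$ has a limit point in $\tA(c)$. By Theorem \ref{general} the orbit is
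then periodic, so it lies in $\tM(c)$. Hence $\tA(c)\subset\tM(c)\subset\tA(c)$.
\qed

\section{Examples}
\subsection{}
The following example shows the construction at work, and shows that the conclusion of Theorem
\ref{main} can fail on the boundary of $\Leg(h)$. On the flat torus $\T^2=\R^2/\Z^2$, with
coordinates $x=(x_1,x_2)$, take
\[
X(x):=(1,\sin^2\pi x_2),\qquad L(x,v):=\tfrac12|v-X(x)|^2,
\]
so that $H(x,\xi)=\frac12|\xi|^2+\xi(X)$. The only invariant probability measure of $X$ is
carried by the closed orbit $\{x_2=0\}$, and has homology $h=(1,0)$. Hence
$\alpha(0)=\beta(h)=0$, so $0\in\Leg(h)$, and $\tM(0)$ is a single periodic orbit. On the
other hand every point is chain-recurrent for $X$, so $\A(0)=\T^2$ by \cite{FFR}, Theorem 1.6.

The circle $\{x_2=1/2\}$ is a closed transversal with zero flux. It is dual to
$\eta=k(x_2)\,dx_2$, where $k\geq0$ is a bump function of integral one supported near $1/2$.
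For small $\epsilon>0$,
\[
H(x,-\epsilon\eta)=\epsilon k\left(\tfrac12\epsilon k-\sin^2\pi x_2\right)
\]
is non-positive, and negative where $k>0$. So the class $-\epsilon[\eta]$ is still in
$\Leg(h)$, and its projected Aubry set misses $\{k>0\}$. By Lemma \ref{variational}, the class
$0$ lies on the relative boundary of $\Leg(h)$.

\subsection{}
For singular classes, the non-periodic orbits allowed by Theorem \ref{general} do occur.
Section 4 of \cite{AvsM} gives examples, on the sphere and on the torus, where $\tA(\Leg(0))$
contains orbits homoclinic to a fixed point. Such an orbit has no limit point at which
$X\neq0$, so Step 1 in the proof of Lemma \ref{transversal} cannot start.

\end{document}
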